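\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prp}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem{crl}[lemma]{Corollary}
\newtheorem*{crl*}{Corollary}
\newtheorem{question}[lemma]{Question}
\newtheorem{claim}[lemma]{Claim}
\newtheorem{dfn}[lemma]{Definition}

\newcommand{\om}{\omega}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\CH}{\mathsf{CH}}
\newcommand{\smm}{\mathfrak{s}_{mm}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\I}{\mathscr{I}}
\newcommand{\U}{\mathscr{U}}
\newcommand{\rest}{{\upharpoonright}}
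\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\Col}{Col}
\DeclareMathOperator{\Sym}{Sym}

\title{Ideal independence and discrete sets of ultrafilters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An infinite family of infinite subsets of $\om$ is ideal independent if no member is almost covered by finitely many others. The least size of a maximal such family is $\smm$.

We sharpen the inequality $\mathfrak u\leq\smm$ to an exact formula for $\smm$ in terms of discrete sets of ultrafilters, and deduce in $\ZFC$ that $\smm=\aleph_1$ if and only if $\mathfrak u=\mathfrak d=\aleph_1$. Starting from a measurable cardinal, we show that $\mathfrak u=\mathfrak d=\aleph_2$ puts no upper bound on $\smm$, and that
$\mathfrak u=\mathfrak d=\aleph_2<\smm=\aleph_\om<\mathfrak a$
is consistent. These results answer three questions of Cancino-Manr\'iquez, Fischer and Switzer.
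\end{abstract}

\maketitle

\section{Introduction}

An infinite family $\I\subseteq[\om]^\om$ is \emph{ideal independent} if none of its members is almost contained in the union of finitely many other members. The least cardinality of a maximal ideal independent family is denoted $\smm$. This invariant comes from Monk's work on Boolean algebras \cite{monk}.

Cancino, Guzm\'an and Miller \cite{CGM} proved that $\max\{\mathfrak d,\mathfrak r\}\leq\smm$. The main theorem of Cancino-Manr\'iquez, Fischer and Switzer \cite{CFS}, which also appears in the expanded paper \cite{BCFS} with Bardyla, is that $\mathfrak u\leq\smm$. So $\max\{\mathfrak u,\mathfrak d\}\leq\smm$. Equality holds in many forcing extensions, while ultrapowers of forcing by a measurable cardinal make the inequality strict; see \cite[Sections 4 and 5]{CFS}. In Section 2 we replace the inequality of \cite{CFS} by an equation (see Theorem \ref{formula}). We write $\chi(\F)$ for the least size of a base of a filter $\F$.

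\begin{thm*}
$\smm$ is the least size of an infinite discrete set $D$ of non-principal ultrafilters on $\om$ such that $\chi(\bigcap D)\leq|D|$.
\end{thm*}

The formula gives upper bounds as well as lower bounds. We use it to answer \cite[Question 5.3]{CFS} (see Theorem \ref{alephone}):

\begin{thm*}
$\smm=\aleph_1$ if and only if $\mathfrak u=\mathfrak d=\aleph_1$.
\end{thm*}

That question was posed as an analogue of Roitman's problem. Pelayo-G\'omez \cite{PG} has recently solved the latter by showing that $\mathfrak d=\aleph_1$ implies $\mathfrak a=\aleph_1$; our argument does not use his. The two theorems suggest asking whether $\mathfrak u$ and $\mathfrak d$ determine $\smm$ at larger values, and whether $\mathfrak a\leq\smm$ holds outright. Our main result gives negative answers (see Theorem \ref{main}):

\begin{thm*}
Let $\nu$ be measurable, let $\mu>\nu$ be regular and let $\theta\geq\mu$ be any cardinal. There is a generic extension, preserving the cardinals above $\nu$ and turning $\nu^+$ into $\aleph_2$, in which
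$$\mathfrak u=\mathfrak d=\mu\quad\text{and}\quad\smm=\theta.$$
If $\cf(\theta)=\om$, then $\smm<\mathfrak a$ in this extension.
\end{thm*}

Take $\mu=\nu^+$ and $\theta=\nu^{+\om}$. Since $\mathfrak a<\mathfrak d\leq\smm$ in the Cohen model, we obtain the following answer to \cite[Questions 5.1 and 5.4]{CFS}.

\begin{crl*}
Relative to a measurable cardinal, it is consistent that
$$\mathfrak u=\mathfrak d=\aleph_2<\smm=\aleph_\om<\mathfrak a.$$
In particular $\smm$ can have countable cofinality, and it is independent of $\mathfrak a$.
\end{crl*}

The starting point is Shelah's proof of the consistency of $\mathfrak u<\mathfrak a$ \cite{shelah}, for which see also \cite{brendle07}. There one repeatedly takes ultrapowers of an iteration of Laver forcings. An ultrapower adds an average of a sequence of names, and such averages destroy mad families. They destroy maximal ideal independent families just as well, so the method must be changed if it is to separate $\smm$ from $\mathfrak a$.

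We make the forcing invariant under all permutations of a discrete set of $\theta$ ultrafilters, and we average only sequences of names that have a common support. The discrete set then never grows. By moving supports to unused places we can still average over any fewer than $\theta$ names. Isomorphism of names below a singular cardinal was used earlier by Brendle \cite{brendle03}, to force $\mathfrak a=\aleph_\om$. Here, when $\cf(\theta)=\om$, countably many averages together destroy a mad family of size $\theta$.

The main difficulty is to find invariant ultrafilters while keeping a chain condition. This is done in Section 3. The use of maximal invariant ideals goes back to Halpern and L\'evy \cite{HL}, and the algebras that result are relative versions of the minimal dynamical systems studied in \cite{BB}. The partition argument of Lemma \ref{doubling} is modelled on Harrington's proof of the Halpern--L\"auchli theorem (see \cite{dobrinen}). Section 4 builds the iterations and Section 5 proves the main theorem. We have not been able to remove the measurable cardinal, and we end with this and one other open question.

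\subsection{Preliminaries}
For the cardinal characteristics see \cite{blass}. All filters on $\om$ are proper and contain the cofinite sets, and bases are understood modulo finite sets. A set is \emph{$\F$-positive} if its complement is not in $\F$. A set $D$ of ultrafilters is \emph{discrete} if each member of $D$ contains a set which belongs to no other member.

For a Boolean algebra $\bB$, let $\bB^+=\bB\setminus\{0\}$. We write $\bA\leq\bB$ if $\bB$ is complete and $\bA$ is a complete subalgebra. The \emph{projection} $h\colon\bB\to\bA$ sends $b$ to the least element of $\bA$ above $b$. It preserves joins, and $h(a\wedge b)=a\wedge h(b)$ for $a\in\bA$. A $\leq$-chain is \emph{continuous} if at each limit stage the union of the earlier algebras is dense. We identify a $\bB$-name for a subset of $\om$ with the sequence of its Boolean values, an element of $\bB^\om$.

Laver forcing $\bL(\F)$ consists of the trees $T\subseteq\om^{<\om}$ with a stem such that $\{n:\sigma^\frown n\in T\}\in\F$ for each $\sigma\in T$ extending the stem. Its generic function is dominating. The range of this function is almost contained in each member of $\F$ and has infinite intersection with each $\F$-positive set of the ground model. The following is the form we need of a known lemma; compare \cite{shelah,brendle07}.

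\begin{lemma}\label{laver}
Let $\bB\leq\bB'$, and let $\dot\F$, $\dot\F'$ be a $\bB$-name and a $\bB'$-name for filters. Suppose it is forced that $\dot\F\subseteq\dot\F'$ and that the $\dot\F$-positive sets of $V^{\bB}$ are $\dot\F'$-positive. Then the inclusion of $\bB*\bL(\dot\F)$ in $\bB'*\bL(\dot\F')$ is a complete embedding, and it commutes with the projections to $\bB$ and $\bB'$.
\end{lemma}

\begin{proof}
Two trees are compatible exactly when the stem of one extends the stem of the other and belongs to both. So it suffices to show that a dense $E\subseteq\bL(\F)$ from $V^{\bB}$ stays predense. In $V^{\bB}$, give rank $0$ to the stems of members of $E$. Give $\sigma$ rank at most $\rho$ if the set of $n$ for which $\sigma^\frown n$ has rank below $\rho$ is $\F$-positive. Every node gets a rank, since otherwise the unranked nodes would yield a condition with no extension in $E$. Starting at the stem of any $T\in\bL(\F')$, we can lower the rank inside $T$ until we reach the stem of a member of $E$. That member is compatible with $T$. Finally, the projections agree on conditions, and hence on their joins.
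\end{proof}

\section{Discrete sets of ultrafilters and ideal independence}

As in \cite{CFS}, the \emph{complemented filter} $\F(\I,A)$ of a member $A$ of an ideal independent family $\I$ is generated by $A$ and the complements of the other members. The family $\I$ is maximal exactly when each subset of $\om$ is almost covered by finitely many members or belongs to a complemented filter.

In the next lemma the generators of a filter are hidden inside the members of the family. A similar device appears in \cite[Theorem 3.5]{BCFS}.

\begin{lemma}\label{upper}
If $D$ is an infinite discrete set of ultrafilters and $\chi(\bigcap D)\leq|D|$, then there is a maximal ideal independent family of size $|D|$.
\end{lemma}

\begin{proof}
Enumerate $D$ injectively as $\{\U_\alpha:\alpha<|D|\}$, and choose $C_\alpha$ with $C_\alpha\in\U_\beta$ if and only if $\alpha=\beta$. Let $\langle F_\alpha:\alpha<|D|\rangle$ list a base of $\bigcap D$, each element at least twice. Put $A_\alpha=C_\alpha\cup(\om\setminus F_\alpha)$. Then $A_\alpha\in\U_\beta$ if and only if $\alpha=\beta$, so the $A_\alpha$ are distinct and ideal independent.

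A set lying in no $\U_\alpha$ is almost contained in $A_\beta$ for at least two $\beta$. If $X\in\U_\alpha$, then $A_\alpha\setminus X$ is such a set, so $A_\alpha\subseteq^*X\cup A_\beta$ for some $\beta\neq\alpha$. Thus the family is maximal.
\end{proof}

\begin{thm}\label{formula}
$\smm$ is the least size of an infinite discrete set $D$ of ultrafilters such that $\chi(\bigcap D)\leq|D|$.
\end{thm}

\begin{proof}
By Lemma \ref{upper} it suffices to find such a set of size $\smm$. If $\smm=\mathfrak c$, put one ultrafilter on each member of an almost disjoint family of size $\mathfrak c$. So let $\I$ be maximal ideal independent with $|\I|=\smm<\mathfrak c$. Let $\I_0$ consist of those $A\in\I$ for which there are infinitely many pairwise disjoint $\F(\I,A)$-positive sets.

We show that $\I_0$ is finite, by the argument used in \cite{CFS} for $\mathfrak u\leq\smm$. Otherwise take distinct $A_1,A_2,\dots\in\I_0$. For each $n\geq1$ choose pairwise disjoint $\F(\I,A_n)$-positive sets $X_\sigma\subseteq A_n\setminus\bigcup_{i<n}A_i$, indexed by $\sigma\in2^n$. For $f\in2^\om$ let $X_f=\bigcup_{n\geq1}X_{f\rest n}$. Every finite subfamily of $\I$ omits some $A_n$, and so does not almost cover $X_{f\rest n}$. Hence $X_f\in\F(\I,A^f)$ for some $A^f\in\I$. Since $X_f$ misses an $\F(\I,A_n)$-positive set, $A^f\neq A_n$ for all $n$. As $|\I|<\mathfrak c$, there are $f\neq g$ with $A^f=A^g$. Then $X_f\cap X_g\in\F(\I,A^f)$, although this set is covered by finitely many $A_n$. This is a contradiction.

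For $A\in\I\setminus\I_0$ the algebra $\mathcal P(\om)/\F(\I,A)$ is finite, so $\F(\I,A)$ is an intersection of finitely many ultrafilters. Let $D$ be the set of all ultrafilters obtained in this way. The members of $D$ containing $A$ are exactly those that come from $A$. Therefore $D$ is discrete and $|D|=|\I|$.

The complements of the members of $\I_0$, and of the sets $A\cap B$ for distinct $A,B\in\I$, belong to $\bigcap D$. We check that they generate it. Let $X\in\bigcap D$. The set $\om\setminus(X\cup\bigcup\I_0)$ is in no complemented filter, so it is almost covered by finitely many $A\in\I\setminus\I_0$. For each of these $X\in\F(\I,A)$, so $A\setminus X$ is almost covered by finitely many sets $A\cap B$ with $B\neq A$. Hence $\chi(\bigcap D)\leq|\I|$.
\end{proof}

Each member of a discrete set $D$ is generated by $\bigcap D$ and one further set, so the formula contains the inequality $\mathfrak u\leq\smm$.

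\begin{thm}\label{alephone}
$\smm=\aleph_1$ if and only if $\mathfrak u=\mathfrak d=\aleph_1$.
\end{thm}

\begin{proof}
One direction is $\max\{\mathfrak u,\mathfrak d\}\leq\smm$. For the other, let $\{B_\xi:\xi<\om_1\}$ be a base of an ultrafilter $\U$. Recursively choose an infinite $C_\alpha\notin\U$ which is almost contained in $B_\xi$ for all $\xi\leq\alpha$ and almost disjoint from $C_\beta$ for all $\beta<\alpha$. To do so, split a pseudo-intersection of the countably many relevant members of $\U$ into two infinite parts. Let $\U_\alpha$ be an isomorphic copy of $\U$ containing $C_\alpha$, with base $\{B^\alpha_\xi:\xi<\om_1\}$. The set $D=\{\U_\alpha:\alpha<\om_1\}$ is discrete. We show that $\chi(\bigcap D)\leq\aleph_1$.

Fix a family of $\aleph_1$ functions which dominates pointwise, and a bijection $e_\gamma\colon\om\to\gamma$ for each infinite $\gamma<\om_1$. For $\eta<\gamma$ and $f$ in the family, let
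$$F(\eta,\gamma,f)=B_\eta\cup\bigcup_{n<\om}\Big(\bigcap_{k\leq f(n)}B^{e_\gamma(n)}_{e_\gamma(k)}\setminus f(n)\Big).$$
This set is in $\U_\alpha$ for $\alpha<\gamma$ because of the second term, and for $\alpha\geq\gamma$ because $C_\alpha\subseteq^*B_\eta$.

Let $X\in\bigcap D$. Then $X\in\U$, since otherwise $X$ would be almost disjoint from some $B_\eta$ and hence from $C_\eta$. Choose $\eta$ with $B_\eta\subseteq^*X$, and for each $\alpha$ choose $\xi(\alpha)$ with $B^\alpha_{\xi(\alpha)}\subseteq^*X$. Take an infinite countable $\gamma>\eta$ closed under $\alpha\mapsto\xi(\alpha)$. For each $n$, the $n$-th set in the union above is contained in $X$ once $f(n)$ is large enough. So $F(\eta,\gamma,f)\subseteq^*X$ for some $f$ in our family. Now apply Lemma \ref{upper}.
\end{proof}

The evaluations of $\smm$ in \cite[Section 4]{CFS} are special cases of the following consequence.

\begin{crl}
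Assume $\CH$. Then $\smm=\aleph_1$ in any proper, $\om^\om$-bounding extension in which some ground model ultrafilter still generates an ultrafilter.
\end{crl}

\section{Invariant ultrafilters}

From now on $\kappa$ is a Mahlo cardinal, \emph{small} means of size less than $\kappa$, and $\Gamma=\Sym(\kappa)$. Our aim is Proposition \ref{ultra}, which extends invariant filters to invariant ultrafilters by $\kappa$-cc forcing.

\subsection{Markings}
We shall take unions of chains that are not continuous. For this we need a witness to the chain condition which can be carried along such chains.

\begin{dfn}
Let $\bA\leq\bB$, with projection $h$. A \emph{marking} of $\bB$ over $\bA$ consists of a set $J$ of coordinates, a weight $w(z)<\kappa$ for each $z\in J$, and a set of \emph{marks} $(b,i,k,m)$. Here $b\in\bB^+$, $i<k<\kappa$, $i$ is inaccessible, and $m$ is a finite partial function from $J$ to $V_\kappa$. We require:
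\begin{enumerate}
\item[(M1)] For all $b\in\bB^+$ and inaccessible $i<\kappa$ there is a mark $(b',i,k,m)$ with $b'\leq b$.
\item[(M2)] If $(b,i,k,m)$ is a mark, $z\in\dom(m)$ and $w(z)<i$, then $m(z)\in V_i$.
\item[(M3)] If $(b,i,k,m)$ and $(b',i',k',m')$ are marks, $k\leq i'$ and $m\cup m'$ is a function, then $h(b\wedge b')=h(b)\wedge h(b')$.
\end{enumerate}
\end{dfn}

For example, the completion of $\bA*\bL(\dot\F)$ has a marking over $\bA$ with one coordinate, of weight $0$: mark each condition whose stem is decided with that stem.

\begin{lemma}\label{cc}
If $\bA$ is $\kappa$-cc and $\bB$ has a marking over $\bA$, then $\bB$ is $\kappa$-cc.
\end{lemma}

\begin{proof}
Let $b_i\in\bB^+$ for each inaccessible $i<\kappa$. Shrinking them, we may assume there are marks $(b_i,i,k_i,m_i)$. Identify the coordinates that occur with ordinals below $\kappa$. There is a club of $\delta<\kappa$ such that $k_i<\delta$ and $\dom(m_i)\subseteq\delta$ for all $i<\delta$, and $w(z)<\delta$ for all $z<\delta$. For inaccessible $i$ in this club, $m_i\rest i\in V_i$. By Fodor's lemma $m_i\rest i$ is constant on a stationary set $S$ of such $i$. Then (M3) applies to any $i<i'$ in $S$. Two of the $h(b_i)$, $i\in S$, are compatible, and so are the corresponding $b_i$.
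\end{proof}

Let $\langle\bC_\xi:\xi\leq\delta\rangle$ be a continuous chain, with projections $h_\xi$ onto $\bC_\xi$. Suppose each $\bC_{\xi+1}$ has a marking over $\bC_\xi$, with disjoint sets of coordinates for different $\xi$. A \emph{composite mark} is a quadruple
$$(a\wedge b_1\wedge\dots\wedge b_n,\ i,\ k,\ m_1\cup\dots\cup m_n),$$
where $a\in\bC_0^+$, $n\geq0$, $i<k$, and for some $\xi_1<\dots<\xi_n$ each $(b_l,i,k_l,m_l)$ is a mark of $\bC_{\xi_l+1}$ over $\bC_{\xi_l}$ with $k_l\leq k$ and $a\wedge b_1\wedge\dots\wedge b_{l-1}\leq h_{\xi_l}(b_l)$.

\begin{lemma}\label{composite}
The composite marks form a marking of $\bC_\delta$ over $\bC_0$. A mark $(b,i,k,m)$ of the step from $\bC_\xi$ to $\bC_{\xi+1}$ is itself a composite mark if $h_\xi(b)\in\bC_0$.
\end{lemma}

\begin{proof}
The element displayed above projects to $a$. Condition (M2) is clear. Condition (M1) follows by induction on $\delta$: at a successor step, first shrink $b$ to a marked element and then shrink its projection. For (M3), take two composite marks, with first factors $a,a'$, and let $\xi$ be the last step used by either. Applying $h_\xi$ to the meet of the two elements just deletes the factors from step $\xi$; if both use this step, this is (M3) for that step. Repeating this, we arrive at $a\wedge a'$. For the last assertion take $n=1$ and $a=h_\xi(b)$.
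\end{proof}

\subsection{Symmetric algebras}
Let $\Gamma$ act on a Boolean algebra $\bB$ by automorphisms. A \emph{support} of $b$ is a small set $s\subseteq\kappa$ such that every permutation fixing $s$ pointwise fixes $b$. We call $\bB$ \emph{symmetric} if every element has a support. Then so does every name in $\bB^\om$. The completion of a $\kappa$-cc symmetric algebra is symmetric, because each of its elements is a small join. Inclusions between symmetric algebras are always meant to respect the action.

A symmetric algebra can be stretched to any set $\Theta$ with $|\Theta|\geq\kappa$. An injection $e\colon\kappa\to\kappa$ acts on $\bB$ by $e\cdot b=\pi b$, where $\pi\in\Gamma$ agrees with $e$ on a support of $b$. Let $\bB(\Theta)$ consist of the expressions $g\cdot b$, with $g\colon\kappa\to\Theta$ injective and $b\in\bB$. We identify $g\cdot b$ with $g'\cdot b'$ if $(f^{-1}g)\cdot b=(f^{-1}g')\cdot b'$ for some, equivalently every, injection $f\colon\kappa\to\Theta$ whose range contains those of $g$ and $g'$. Thus $\bB(\Theta)$ is the directed union of the copies $g\cdot\bB$ of $\bB$, and $\Sym(\Theta)$ acts on it by $\pi(g\cdot b)=(\pi g)\cdot b$. The element $g\cdot b$ depends only on the restriction of $g$ to a support $s$ of $b$, and $g[s]$ supports it.

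\begin{lemma}\label{stretch}
\hfill
\begin{enumerate}
\item An element of $\bB(\Theta)$ with a support $s\subseteq\ran(g)$ has the form $g\cdot b$, where $g^{-1}[s]$ supports $b$.
\item If $\bB$ is complete and $\kappa$-cc, then so is $\bB(\Theta)$, and each map $b\mapsto g\cdot b$ is a complete embedding.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Write the element as $g'\cdot b'$. Some permutation of $\Theta$ fixing $s$ pointwise moves the $g'$-image of a support of $b'$ into $\ran(g)$, so the element has the form $g\cdot b$. If $\pi\in\Gamma$ fixes $g^{-1}[s]$ pointwise, then $g\cdot\pi b=(g\pi g^{-1})(g\cdot b)=g\cdot b$, where $g\pi g^{-1}$ is extended by the identity.

(2) On any small subset of $\bB$ an injection $e$ acts as some permutation does, so it preserves small joins. Any $\kappa$ elements of $\bB(\Theta)$ lie in one copy of $\bB$. Hence $\bB(\Theta)$ is $\kappa$-cc and has small joins, which are computed in the copies. By the chain condition every join reduces to a small one.
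\end{proof}

\subsection{Essential extensions}
Let $\bB$ be a complete $\kappa$-cc symmetric algebra. A symmetric algebra $\bQ\supseteq\bB$ is an \emph{essential extension} if for each $y\in\bQ^+$ there are $b\in\bB^+$ and $\pi_0,\dots,\pi_{n-1}\in\Gamma$ with
\begin{equation}\label{cover}
b\leq\bigvee_{l<n}\pi_ly.
\end{equation}
In this case $\bB\leq\overline\bQ$, where $\overline\bQ$ is the completion. Indeed, if $y$ were disjoint from all members of a dense open $E\subseteq\bB^+$, then $b$ would be disjoint from all members of the dense set $\bigcap_l\pi_lE$. The projection $h\colon\overline\bQ\to\bB$ commutes with $\Gamma$.

For small sets $\tau\subseteq t$, say that $\sigma\in\Gamma$ \emph{doubles $t$ over $\tau$} if it fixes $\tau$ pointwise and $\sigma[t\setminus\tau]\cap t=\emptyset$.

\begin{lemma}\label{doubling}
Let $\bQ$ be an essential extension of $\bB$, let $s$ support $y\in\bQ^+$, and let $\rho\subseteq s$. There are small sets $t\supseteq s$ and $\tau\subseteq t$ with $\tau\cap s=\rho$, and a small $E\subseteq\bB^+$ with $\bigvee E=h(y)$, such that for each $c\in E$:
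\begin{equation}\label{double}
\text{$t$ supports $c$, and $c\wedge\sigma c\leq h(y\wedge\sigma y)$ whenever $\sigma$ doubles $t$ over $\tau$.}
\end{equation}
\end{lemma}

\begin{proof}
We first find a single nonzero $c\leq h(y)$, together with $t$ and $\tau$. Fix $b$ and $\pi_l$ as in \eqref{cover}. Attach cardinals $\Lambda_e$ to the subsets $e\subseteq n$, in some order: the first is $(|\bB|+\kappa)^+$, and each $\Lambda$ is followed by $(2^\Lambda)^+$. Every colouring of $\prod_e\Lambda_e$ by elements of $n\times\bB$ is constant on a product of sets of size $\kappa$. This follows by applying the pigeonhole principle to one coordinate at a time, starting with the largest.

Let $\Theta=\kappa\times\max_e\Lambda_e$. Since $\bB(\Theta)$ is complete, Sikorski's extension theorem gives a homomorphism $r\colon\bQ(\Theta)\to\bB(\Theta)$ which is the identity on $\bB(\Theta)$. For $\alpha<\kappa$ let $e(\alpha)=\{l<n:\alpha\in\pi_l[\rho]\}$. For $p\in\prod_e\Lambda_e$ define an injection $f_p\colon\kappa\to\Theta$ by $f_p(\alpha)=(\alpha,p_{e(\alpha)})$. Applying $f_p$ and then $r$ to \eqref{cover}, we find $l_p<n$ with $r(f_p\pi_{l_p}\cdot y)\neq0$. By Lemma \ref{stretch}(1) there are $c_p\in\bB^+$ and an injection $g_p$, agreeing with $f_p\pi_{l_p}$ on $s$, such that
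$$r(g_p\cdot y)=g_p\cdot c_p.$$

Take a product of sets of size $\kappa$ on which $(l_p,c_p)$ has a constant value $(l,c)$, and a support $t\supseteq s$ of $c$. In this product choose $\kappa$ points which all agree at the coordinates $e$ with $l\in e$, and are pairwise different at each other coordinate. The corresponding maps $g_p$ agree on $\rho$ and are pairwise different at each point of $s\setminus\rho$. Apply the $\Delta$-system lemma to the sets $g_p[t]$, and thin out so that $g_p^{-1}$ on the root does not depend on $p$. We obtain two of these maps, $g$ and $g'$, and a set $\tau\subseteq t$, with $g\rest\tau=g'\rest\tau$ and $g'[t\setminus\tau]\cap g[t]=\emptyset$. Necessarily $\tau\cap s=\rho$.

Suppose $\sigma$ doubles $t$ over $\tau$. There is an injection $f$ with $f\rest t=g\rest t$ and $f\sigma\rest t=g'\rest t$. Then
$$f\cdot(c\wedge\sigma c)=r(g\cdot y)\wedge r(g'\cdot y)=r\big(f\cdot(y\wedge\sigma y)\big)\leq f\cdot h(y\wedge\sigma y).$$
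This proves \eqref{double}, and $c\leq h(y)$ follows in the same way.

To obtain $E$, fix $K\subseteq\kappa$ with $K\cap s=\rho$ and $|K|=|\kappa\setminus K|=\kappa$. Given a nonzero $c_0\leq h(y)$ in $\bB$, with support $s'\supseteq s$, apply what we have proved to $y\wedge c_0$, $s'$ and $s'\cap K$. This gives a nonzero $c\leq c_0$ and sets $t_c,\tau_c$ satisfying \eqref{double} for $y$. After applying a permutation which fixes $s'$ pointwise, we may assume $\tau_c=t_c\cap K$. Let $E$ be a maximal antichain of such elements $c$, and put $t=\bigcup_{c\in E}t_c$ and $\tau=t\cap K$. A permutation doubling $t$ over $\tau$ doubles each $t_c$ over $\tau_c$.
\end{proof}

\begin{lemma}\label{orbit}
Let $\bQ$ be an essential extension of $\bB$ which is generated by $\bB$ and the orbit of one element $x$. Then $\overline\bQ$ has a marking over $\bB$. In particular, $\overline\bQ$ is $\kappa$-cc and symmetric.
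\end{lemma}

\begin{proof}
Fix a support $s_0$ of $x$. Consider the triples $(y,s,\rho)$ in which $y$ is a nonzero finite meet of translates of $x$ and $\neg x$, $s$ is the union of the corresponding translates of $s_0$, and $\rho\subseteq s$. They fall into at most $2^{|s_0|+\om}<\kappa$ orbits. Choose a representative of each orbit and apply Lemma \ref{doubling} to it. List all the resulting tuples $(y,t,\tau,c)$, with $c\in E$, as $(y_\zeta,t_\zeta,\tau_\zeta,c_\zeta)$. Let $w<\kappa$ be an ordinal above all the indices $\zeta$ and containing all the $t_\zeta$. We use a single coordinate $z$, of weight $w$.

For inaccessible $i\leq w$, every $(b,i,k,m)$ with $b\neq0$, $k>i$ and $m(z)=i$ is a mark. For inaccessible $i>w$ the marks are the quadruples
$$\big(a\wedge\pi(c_\zeta\wedge y_\zeta),\ i,\ k,\ m\big),\qquad m(z)=(\zeta,\pi\rest\tau_\zeta),$$
with nonzero first entry, where $a\in\bB$, $k>i$, $\pi[\tau_\zeta]\subseteq i$ and $\pi[t_\zeta\setminus\tau_\zeta]\subseteq k\setminus i$. Condition (M2) is clear.

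For (M1), let $i>w$. Any nonzero element lies above some $a\wedge y'\neq0$, where $a\in\bB$ and $(y',s',s'\cap i)$ is one of our triples. Write this triple as $\pi(y,s,\rho)$, where $(y,s,\rho)$ is a representative with associated $t,\tau,E$. As $|t|<i$, we can change $\pi$ outside $s$ so that $\pi[\tau]\subseteq i$ and $\pi[t\setminus\tau]\cap i=\emptyset$. Since $\bigvee\pi E=h(y')$, some $c\in E$ has $a\wedge\pi(c\wedge y)\neq0$, as required.

For (M3), two marks with $k\leq i'$ and $m=m'$ must both be of the second kind. They have the same $\zeta$, and their permutations $\pi,\pi'$ agree on $\tau_\zeta$. As $\pi[t_\zeta]\subseteq k\leq i'$, the permutation $\pi^{-1}\pi'$ doubles $t_\zeta$ over $\tau_\zeta$. By \eqref{double}, the meet of the two elements projects to $a\wedge\pi c_\zeta\wedge a'\wedge\pi'c_\zeta$, which is the meet of their projections.
\end{proof}

A family of names $\langle\dot\G_\alpha:\alpha<\kappa\rangle$ for filters is \emph{equivariant} if
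$\pi\|X\in\dot\G_\alpha\|=\|\pi X\in\dot\G_{\pi(\alpha)}\|$
for all $X\in\bB^\om$, $\alpha<\kappa$ and $\pi\in\Gamma$.

\begin{prp}\label{ultra}
Let $\bB$ be a complete $\kappa$-cc symmetric algebra and $\langle\dot\G_\alpha:\alpha<\kappa\rangle$ an equivariant family of $\bB$-names for filters. There are a complete $\kappa$-cc symmetric $\bB'\geq\bB$ with a marking over $\bB$, and an equivariant family of $\bB'$-names for ultrafilters $\dot\U_\alpha\supseteq\dot\G_\alpha$.
\end{prp}

\begin{proof}
We first show how to make the $\alpha$-th filter decide one name $X\in\bB^\om$. Let $s$ be a support of $X$ with $\alpha\in s$. For an injection $g\colon s\to\kappa$, write $gX$ for $\pi X$, where $\pi\in\Gamma$ extends $g$. Adjoin free generators $x_g$ to $\bB$, and let $\pi x_g=x_{\pi g}$. Below, the exponent $1$ leaves a set or element unchanged and the exponent $0$ takes its complement.

Let $I_0$ be the ideal generated by the elements $b\wedge\bigwedge_{g\in F}x_g^{\varepsilon(g)}$ such that $F$ is finite, all $g\in F$ send $\alpha$ to the same $\beta$, and $b\in\bB$ forces that $\bigcap_{g\in F}(gX)^{\varepsilon(g)}$ is not $\dot\G_\beta$-positive. This ideal is invariant. Choose arbitrary names $\dot{\mathscr V}_\beta$ for ultrafilters extending $\dot\G_\beta$. The homomorphism which fixes $\bB$ and sends $x_g$ to $\|gX\in\dot{\mathscr V}_{g(\alpha)}\|$ vanishes on $I_0$. Hence $I_0\cap\bB=\{0\}$.

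By Zorn's lemma extend $I_0$ to an ideal which is maximal among the invariant ideals meeting $\bB$ only in $0$, and let $\bQ$ be the quotient. Maximality says exactly that $\bQ$ is an essential extension of $\bB$. So Lemma \ref{orbit} applies. In the extension by $\overline\bQ$, add to $\G_\beta$ all sets $(gX)^\varepsilon$ such that $g(\alpha)=\beta$ and $x_g^\varepsilon$ is in the generic filter. By the choice of $I_0$ this generates a proper filter. The new family is equivariant, and its $\alpha$-th member contains $X$ or its complement.

Now iterate this step along a continuous chain, taking the generated filters at limits. Do so in $\kappa$ rounds, each of which treats all pairs $(X,\alpha)$ available at its start. By Lemmas \ref{composite} and \ref{cc}, every algebra in the chain has a marking over $\bB$ and is $\kappa$-cc, and hence symmetric. By the chain condition, each name for a subset of $\om$ in the last algebra appears before the end and has been treated.
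\end{proof}

\section{Ladders and their ultrapowers}

Fix a measurable cardinal $\nu$, a Mahlo cardinal $\kappa<\nu$ and a regular $\mu>\nu$. Let $\bA_0\in V_\nu$ be the completion of $\Col(\om,{<}\kappa)\times\mathrm{Fn}(\kappa\times\om,2)$. It is $\kappa$-cc. It is symmetric if $\Gamma$ fixes the first factor and permutes the Cohen reals added by the second. Let $\dot C_\alpha$ name the set of codes of initial segments of the $\alpha$-th Cohen real. These sets are almost disjoint, and $\pi\dot C_\alpha=\dot C_{\pi(\alpha)}$.

\begin{dfn}
A \emph{ladder} is a continuous chain
$$\bA_0\leq\bB_0\leq\bA_1\leq\bB_1\leq\dots\leq\bA_\xi\leq\bB_\xi\leq\cdots\qquad(\xi<\mu)$$
of complete $\kappa$-cc symmetric algebras, with markings $\M_\xi$ of $\bB_\xi$ over $\bA_\xi$ and equivariant families $\langle\dot\U_{\xi,\alpha}:\alpha<\kappa\rangle$ of $\bB_\xi$-names for ultrafilters, such that:
\begin{enumerate}
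\item $\bA_{\xi+1}$ is the completion of $\bB_\xi*\bL(\dot\F_\xi)$, where $\dot\F_\xi=\bigcap_{\alpha<\kappa}\dot\U_{\xi,\alpha}$. The generic function $\dot\ell_\xi$, and hence its range $\dot L_\xi$, is fixed by $\Gamma$.
\item $\dot\U_{\xi,\alpha}$ is forced to contain $\dot C_\alpha$ and all $\dot L_\eta$ with $\eta<\xi$.
\end{enumerate}
A second ladder, written with primes, \emph{extends} the first if the union of the first chain is a complete subalgebra of the union of the second and, for all $\xi$ and $\alpha$:
\begin{enumerate}
\item[(3)] $\bA_\xi\leq\bA'_\xi$, $\bB_\xi\leq\bB'_\xi$, and the projection $\bB'_\xi\to\bA'_\xi$ extends the projection $\bB_\xi\to\bA_\xi$.
\item[(4)] $\M'_\xi$ includes the coordinates, weights and marks of $\M_\xi$.
\item[(5)] $\dot\ell'_\xi=\dot\ell_\xi$, and it is forced that $\dot\U_{\xi,\alpha}\subseteq\dot\U'_{\xi,\alpha}$.
\end{enumerate}
\end{dfn}

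The union of a ladder is complete and $\kappa$-cc, since $\mu>\kappa$ is regular. A set is $\F_\xi$-positive exactly when it belongs to some $\U_{\xi,\alpha}$. So in any ladder the sets $L_\xi$ are $\subseteq^*$-decreasing, and each $L_\xi\cap C_\alpha$ is infinite.

\begin{lemma}\label{limit}
There is a ladder, and every increasing sequence of ladders has a common extension.
\end{lemma}

\begin{proof}
We build a ladder by recursion on $\xi$. Given $\bA_\xi$, apply Proposition \ref{ultra} to the filters generated by $C_\alpha$ and the $L_\eta$, $\eta<\xi$. This gives $\bB_\xi$, $\M_\xi$ and the ultrafilters. As $\dot\F_\xi$ is invariant, $\Gamma$ acts on $\bB_\xi*\bL(\dot\F_\xi)$, fixing $\dot\ell_\xi$. Each condition has a support, because a tree is coded by a subset of $\om$. At limits take the completion of the union. All steps have markings, so all the algebras are $\kappa$-cc by Lemmas \ref{composite} and \ref{cc}, and hence symmetric.

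Now suppose an increasing sequence of ladders is given, indexed by superscripts $\beta<\gamma$. We modify the recursion so that the old algebras embed completely in the corresponding new ones. The embeddings will commute with $\Gamma$ and with all inclusions, and we treat them as inclusions. We also ensure that the projections between new algebras extend those between the corresponding old algebras.

\smallskip
\emph{From $\bA_\xi$ to $\bB_\xi$.} By (3), the old projections combine into one map $h\colon\bigcup_\beta\bB^\beta_\xi\to\bA_\xi$. Consider the poset
$$P=\Big\{(a,b):a\in\bA_\xi^+,\ b\in\bigcup_{\beta<\gamma}\bB^\beta_\xi,\ a\leq h(b)\Big\},$$
ordered coordinatewise. Two conditions $(a,b)$ and $(a',b')$ are compatible exactly when $a\wedge a'\wedge h(b\wedge b')\neq0$. The map $a\mapsto(a,1)$ is a complete embedding, with projection $(a,b)\mapsto a$. The map $b\mapsto(h(b),b)$ on $(\bB^\beta_\xi)^+$ is a complete embedding too. Indeed, if $E$ is a maximal antichain of $\bB^\beta_\xi$ and $(a,b)\in P$, then $\bigvee_{e\in E}h(b\wedge e)=h(b)$ holds in some $\bA^{\beta'}_\xi$ and hence in $\bA_\xi$. So $a\wedge h(b\wedge e)\neq0$ for some $e\in E$. The two embeddings agree on $\bA^\beta_\xi$ up to equivalence of conditions. Thus in the completion $\bC$ of $P$ we have $(a,b)=a\wedge b$, and the projection to $\bA_\xi$ extends $h$.

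As marks of $\bC$ over $\bA_\xi$ take all $(a\wedge b,i,k,m)$ such that $(a,b)\in P$ and $(b,i,k,m)$ is a mark of some $\M^\beta_\xi$. These include the old marks. Conditions (M2) and (M3) are inherited, by (3) and (4). For (M1), let $(a,b)\in P$ with $b\in\bB^\beta_\xi$, and let $a_0$ be the projection of $a$ to $\bA^\beta_\xi$. Take a mark $(b',i,k,m)$ of $\M^\beta_\xi$ with $b'\leq a_0\wedge b$. Since $0\neq h(b')\leq a_0$, we have $a\wedge h(b')\neq0$, and $(a\wedge h(b'),b')$ is as required. So $\bC$ is $\kappa$-cc. It is symmetric under the coordinatewise action.

Apply Proposition \ref{ultra} to $\bC$ and the filters generated by the increasing unions $\bigcup_\beta\dot\U^\beta_{\xi,\alpha}$. This gives $\bB_\xi$ and $\dot\U_{\xi,\alpha}$. Let $\M_\xi$ be the composite marking, with new coordinates for the second step. It includes the old marks by Lemma \ref{composite}.

\smallskip
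\emph{From $\bB_\xi$ to $\bA_{\xi+1}$.} We have $\F^\beta_\xi\subseteq\F_\xi$, and an old positive set belongs to some $\U^\beta_{\xi,\alpha}\subseteq\U_{\xi,\alpha}$. So Lemma \ref{laver} applies. The embeddings for different $\beta$ cohere, because $\bA^\beta_{\xi+1}$ is completely generated by $\bB^\beta_\xi$ and $\dot\ell_\xi$.

\smallskip
\emph{Limit $\delta$.} Let $E$ be a maximal antichain of $\bigcup_{\xi<\delta}\bA^\beta_\xi$, and let $a\in\bA_\xi^+$ for some $\xi<\delta$. The projections of the members of $E$ to $\bA^\beta_\xi$ have join $1$, and by induction they are also the projections to $\bA_\xi$. So $a$ is compatible with a member of $E$. Hence $\bA^\beta_\delta$ embeds completely in $\bA_\delta$. The projections still agree, since they preserve joins.
\end{proof}

Fix a $\nu$-complete non-principal ultrafilter $\mathcal D$ on $\nu$, with ultrapower embedding $j\colon V\to M$.

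\begin{lemma}\label{power}
A ladder with union $\bB$ has an extension with union $j(\bB)=\bB^\nu/\mathcal D$, where $\bB$ is identified with its image under $j$.
\end{lemma}

\begin{proof}
The map $j$ fixes $\kappa$, $\Gamma$ and $\bA_0$, and $M$ is closed under $\nu$-sequences. So the algebras in the $j$-image of the ladder are complete, $\kappa$-cc and symmetric in $V$, and their names for subsets of $\om$ all lie in $M$. In particular their ultrafilter names, Laver forcings and markings are the same when viewed from $V$. The restriction of $j$ to $\bB$ commutes with $\Gamma$ and preserves small joins, so it is a complete embedding.

Write $\bA^*_\eta$, $\eta<j(\mu)$, for the terms of $j(\langle\bA_\xi:\xi<\mu\rangle)$, and put $\xi^-=\sup\{j(\eta)+1:\eta<\xi\}\leq j(\xi)$. Define
$$\bA'_\xi=\bA^*_{\xi^-},\qquad\bB'_\xi=j(\bB_\xi),\qquad\dot\U'_{\xi,\alpha}=j(\dot\U_{\xi,\alpha}).$$
This chain is continuous, and its union is $j(\bB)$ because $j[\mu]$ is cofinal in $j(\mu)$. We have $\bA'_\xi=j(\bA_\xi)$ unless $\xi$ is a limit, so (1), (2) and (5) hold by elementarity. For limit $\xi$, each element of $\bA_\xi$ is a small join of elements of earlier algebras, and therefore $j[\bA_\xi]\subseteq\bA'_\xi$. If $b\in\bB_\xi$ has projection $a\in\bA_\xi$, then $j(a)$ is the projection of $j(b)$ to $j(\bA_\xi)$, and hence also to $\bA'_\xi$. This gives (3).

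The part of the image ladder from $\bA'_\xi$ to $\bB'_\xi$ is a continuous chain of marked steps, the last of which has the marking $j(\M_\xi)$. Let $\M'_\xi$ be the composite marking. By Lemma \ref{composite} it includes the $j$-images of the marks of $\M_\xi$. Identifying coordinates with their images gives (4).
\end{proof}

\section{Prescribing the value of $\smm$}

\begin{thm}\label{main}
Let $\nu$ be measurable, $\mu>\nu$ regular and $\theta\geq\mu$ a cardinal. There is a generic extension, preserving the cardinals above $\nu$, in which $\nu^+=\aleph_2$, $\mathfrak b=\mathfrak d=\mathfrak u=\mu$ and $\smm=\theta$. If $\cf(\theta)=\om$, then $\mathfrak a>\theta$ in this extension.
\end{thm}

The proof occupies this section. Build an increasing sequence of $\theta^+$ ladders, using Lemma \ref{power} at successor stages and Lemma \ref{limit} at the others. Let $\bP^\beta$ be the union of the $\beta$-th ladder and $\bP=\bigcup_{\beta<\theta^+}\bP^\beta$. This algebra is complete, $\kappa$-cc and symmetric. Form $\bP(\theta)$ in $V$. It carries names $\dot C_\alpha$ ($\alpha<\theta$) for almost disjoint sets, defined by $\dot C_{g(\alpha)}=g\cdot\dot C_\alpha$. It also carries the names $\dot\ell_\xi$ and $\dot L_\xi$ ($\xi<\mu$), which have empty support.

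Let $V_1$ be a generic extension of $V$ by $\Col(\kappa,\nu)$. This forcing is ${<}\kappa$-closed and has size $\nu$, so $(\kappa^+)^{V_1}=\nu^+$. By Easton's lemma, ${<}\kappa$-closed forcing preserves the $\kappa$-cc (see \cite{cummings}). Thus $\bP(\theta)$ is $\kappa$-cc in $V_1$ and has no new antichains. It is therefore still complete, and it has no new names for subsets of $\om$. Our model is the extension of $V_1$ by $\bP(\theta)$. In it $\kappa=\aleph_1$ and $\nu^+=\aleph_2$, and cardinals and cofinalities above $\nu$ are preserved. We now work in $V_1$, and names are $\bP(\theta)$-names.

\begin{prp}\label{small}
Each name for a member of $\om^\om$ is forced to be dominated by $\dot\ell_\xi$ for all sufficiently large $\xi<\mu$. It is forced that $\mathfrak b=\mathfrak d=\mathfrak u=\mu$ and $\smm\leq\theta$.
\end{prp}

\begin{proof}
Every name for a real has the form $X=g\cdot X_0$, where $X_0$ is a name over some algebra $\bB_\xi$ of one of the ladders. This gives the first assertion, and hence $\mathfrak b=\mathfrak d=\mu$.

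Suppose $X$ names a subset of $\om$, and consider that ladder. If $Y\in\U_{\xi,\alpha}$, then $Y\cup(\om\setminus C_\alpha)\in\F_\xi$, so $L_\xi\cap C_\alpha\subseteq^*Y$. Hence the following are forced for $X_0$, with $\alpha$ ranging over $\kappa$:
\begin{enumerate}
\item[(a)] Each $L_\xi\cap C_\alpha$ is almost contained in $X_0$ or almost disjoint from it.
\item[(b)] If the first alternative holds for all $\alpha$, then $X_0\in\F_\xi$, and so $L_\xi\subseteq^*X_0$.
\end{enumerate}
We can change $g$ outside a support of $X_0$ so that its range contains any given $\alpha<\theta$. Therefore (a), and the conclusion $L_\xi\subseteq^*X$ of (b), hold for $X$ with $\alpha$ ranging over $\theta$.

So in the extension $\{L_\xi\cap C_\alpha:\xi<\mu\}$ generates an ultrafilter for each $\alpha<\theta$. These $\theta$ ultrafilters form a discrete set, and the sets $L_\xi$ generate their intersection. Thus $\mu=\mathfrak b\leq\mathfrak u\leq\mu$, and $\smm\leq\theta$ by Lemma \ref{upper}.
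\end{proof}

The lower bounds rest on two lemmas. Below, \emph{almost all} means all but fewer than $\kappa$. A condition can be coded by a constant sequence, so conditions may occur among the parameters in the first lemma.

\begin{lemma}\label{average}
Let $\mathcal Y$ be a set of at most $\theta$ names for subsets of $\om$. Let $W_\xi$, $\xi\in H$, be such names with a common support, where $H$ is a set of $\kappa^+$ ordinals. There is a name $W$ with the following property. For every arithmetical formula $\varphi$ and finite tuple $\bar Y$ from $\mathcal Y$, if $\|\varphi(W_\xi,\bar Y)\|$ is zero for almost all $\xi\in H$, then $\|\varphi(W,\bar Y)\|$ is zero; and likewise with ``nonzero'' in place of ``zero''.
\end{lemma}

\begin{proof}
Since $|\Col(\kappa,\nu)|^V=\nu$, a single condition of the generic collapse decides $\nu^+$ many pairs $(\xi,W_\xi)$. So there is a subsequence lying in $V$, indexed there by $\nu$. Call it $\langle W_\zeta:\zeta<\nu\rangle$. Small subsets of $\nu$ lie in $V$ and are $\mathcal D$-null. Choose $\beta<\theta^+$ such that these names and those in $\mathcal Y$ are all $\bP^\beta(\theta)$-names. By Lemma \ref{stretch}(1), we can write $W_\zeta=g\cdot W^0_\zeta$ with a single $g\in V$, where the $\bP^\beta$-names $W^0_\zeta$ have a common support. Their class $[W^0_\zeta]_{\mathcal D}$ is a $\bP^{\beta+1}$-name. Let $W=g\cdot[W^0_\zeta]_{\mathcal D}$.

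Given $\bar Y$, choose $f$ with $\ran(f)\supseteq\ran(g)$ and $\bar Y=f\cdot\bar Y^0$. The injection $f^{-1}g$ acts on all the $W^0_\zeta$, and on their class, as a single $\pi\in\Gamma$. Countable meets and joins commute with $f$ and with the ultrapower. Hence
$$\|\varphi(W_\zeta,\bar Y)\|=f\cdot b_\zeta\quad\text{and}\quad\|\varphi(W,\bar Y)\|=f\cdot[b_\zeta]_{\mathcal D},$$
where $b_\zeta=\|\varphi(\pi W^0_\zeta,\bar Y^0)\|$. The conclusion follows.
\end{proof}

\begin{lemma}\label{copy}
Let $r$ and $s_\xi$, $\xi\in H$, be small subsets of $\theta$, where $|H|=\kappa^+$. Let $S\subseteq\theta$ have size $\kappa$ and be disjoint from all of them. After shrinking $H$ to a set of the same size, there are permutations $\pi_\xi\in V$ of $\theta$, fixing $r$ pointwise, such that:
\begin{enumerate}
\item $\pi_\xi[s_\xi]\subseteq s_\xi\cup S$, and one small set contains all the $\pi_\xi[s_\xi]$.
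\item Each small set disjoint from $S$ is fixed pointwise by almost all $\pi_\xi$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\kappa^{<\kappa}=\kappa$, we may assume that the sets $s_\xi\cup r$ form a $\Delta$-system with root $\rho$, and that the sets $s_\xi\setminus\rho$ have equal size. Fix a subset of $S$ of that size. Let $\pi_\xi$ exchange it with $s_\xi\setminus\rho$ and fix everything else.
\end{proof}

\begin{prp}\label{lower}
It is forced that $\smm\geq\theta$.
\end{prp}

\begin{proof}
As $\smm\geq\mathfrak u=\mu$, suppose $\mu\leq\lambda<\theta$ and $b$ forces that $\langle A_\gamma:\gamma<\lambda\rangle$ is an injective enumeration of an ideal independent family. Choose supports $r$ of $b$ and $s_\gamma$ of $A_\gamma$, and a set $S$ of size $\kappa$ disjoint from all of them. Apply Lemma \ref{copy} with $H=\kappa^+$, and let $W_\xi=\pi_\xi A_\xi$. These names have a common support.

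Let $F\subseteq\lambda$ be finite and $\gamma\in\lambda\setminus F$. For almost all $\xi\in H$ we have $\xi\notin F\cup\{\gamma\}$, and $\pi_\xi$ fixes $b$ and the names indexed by $F\cup\{\gamma\}$. For such $\xi$, the condition $b$ forces
$$W_\xi\not\subseteq^*\bigcup_{\delta\in F}A_\delta\qquad\text{and}\qquad A_\gamma\not\subseteq^*W_\xi\cup\bigcup_{\delta\in F}A_\delta.$$
Lemma \ref{average} gives one name $W$ for which $b$ forces the same, for all $F$ and $\gamma$. So the family is not maximal.
\end{proof}

\begin{prp}\label{mad}
If $\cf(\theta)=\om$, then it is forced that $\mathfrak a>\theta$.
\end{prp}

\begin{proof}
Note that $\mu<\theta$. Suppose $\lambda\leq\theta$ and $b_0$ forces that $\langle A_\gamma:\gamma<\lambda\rangle$ is an injective enumeration of an infinite mad family. Call a set \emph{positive} if it is not almost covered by finitely many $A_\gamma$.

\begin{claim}
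Let $I\subseteq\lambda$ with $|I|<\theta$. Then $b_0$ forces that every positive set has a positive subset almost disjoint from all $A_\gamma$, $\gamma\in I$.
\end{claim}

\begin{proof}
Let $b\leq b_0$ force that $Z$ is positive. By maximality, $b$ forces that infinitely many $A_\gamma$ have infinite intersection with $Z$. So there are names $D_n$, $n<\om$, forced by $b$ to be pairwise disjoint infinite subsets of $Z$ contained in distinct members of the family. For $\xi<\mu$ let $X_\xi$ name
$$\{\min(D_n\setminus\ell_\xi(n)):n<\om\}.$$
One small set $r$ supports $b$ and all the $X_\xi$. Each $A_\gamma$ has finite intersection with all but at most one $D_n$. By Proposition \ref{small}, it follows that
\begin{equation}\label{late}
\text{for each $\gamma$ and all large enough $\xi<\mu$, $b$ forces that $A_\gamma\cap X_\xi$ is finite.}
\end{equation}

By maximality, choose $\gamma_\xi$ with $b\wedge\|A_{\gamma_\xi}\cap X_\xi\text{ is infinite}\|\neq0$, and a support $s_\xi$ of $A_{\gamma_\xi}$. Since $\mu+|I|<\theta$, there is $S\subseteq\theta$ of size $\kappa$ which is disjoint from $r$, from all the $s_\xi$, and from chosen supports of all $A_\gamma$, $\gamma\in I$.

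Let $\mathcal W_\xi$ be the set of names $(\pi A_{\gamma_\xi})\cap X_\xi$, where $\pi[s_\xi]\subseteq s_\xi\cup S$. It has size at most $\kappa$. Let $E_\xi$ consist of $\gamma_\xi$ and of all $\gamma$ such that, for some $W\in\mathcal W_\xi$, some condition below $b$ forces
\begin{center}
``$W$ is not positive and $W\cap A_\gamma$ is infinite''.
\end{center}
For a given $W$, take a maximal antichain of conditions below $b$ each forcing a specific finite subfamily to almost cover $W$. This antichain is small, and by almost disjointness every $\gamma$ contributed by $W$ occurs in one of these subfamilies. So $|E_\xi|\leq\kappa$. By \eqref{late}, each $\gamma$ lies in $E_\xi$ for only boundedly many $\xi<\mu$. We can therefore choose recursively a set $H\subseteq\mu$ of size $\kappa^+$ on which the $E_\xi$ are pairwise disjoint.

Apply Lemma \ref{copy} and put $W_\xi=(\pi_\xi A_{\gamma_\xi})\cap X_\xi\in\mathcal W_\xi$. These names have a common support, $b$ forces $W_\xi\subseteq Z$, and the following hold.
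\begin{enumerate}
\item $b\wedge\|W_\xi\text{ is infinite}\|\neq0$. This is because $\pi_\xi$ fixes $b$ and $X_\xi$.
\item If $\gamma\in I$, then for almost all $\xi\in H$ the condition $b$ forces that $W_\xi\cap A_\gamma$ is finite. Indeed, for almost all $\xi$ we have $\gamma_\xi\neq\gamma$ and $\pi_\xi A_\gamma=A_\gamma$.
\item If $F\subseteq\lambda$ is finite, then for almost all $\xi\in H$ no condition below $b$ forces that $W_\xi$ is infinite and almost contained in $\bigcup_{\gamma\in F}A_\gamma$. Indeed, such a condition would show that $E_\xi\cap F\neq\emptyset$.
\end{enumerate}
Apply Lemma \ref{average} with the parameters $b$, $Z$ and all $A_\gamma$, $\gamma<\lambda$. For the resulting $W$, the condition $b\wedge\|W\text{ is infinite}\|$ is nonzero by (1), and it forces $W\subseteq Z$. By (2) it forces that $W$ is almost disjoint from all $A_\gamma$, $\gamma\in I$. By (3) it forces that $W$ is positive. The claim follows by density.
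\end{proof}

Write $\lambda=\bigcup_{n<\om}I_n$ with $|I_n|<\theta$. In an extension by a generic filter containing $b_0$, the claim gives positive sets $\om=Z_0\supseteq Z_1\supseteq\cdots$ such that $Z_{n+1}$ is almost disjoint from all $A_\gamma$, $\gamma\in I_n$. An infinite pseudo-intersection of the $Z_n$ is almost disjoint from the whole family, a contradiction.
\end{proof}

Propositions \ref{small}, \ref{lower} and \ref{mad} complete the proof of Theorem \ref{main}.

\section{Conclusion and Open Questions}

By Theorems \ref{alephone} and \ref{main}, the value $\mathfrak u=\mathfrak d=\aleph_1$ determines $\smm$, while $\mathfrak u=\mathfrak d=\aleph_2$ does not even bound it. The second statement is proved here only relative to a measurable cardinal. Thus \cite[Question 5.2]{CFS} remains open, and it can now be asked in a stronger form.

\begin{question}
Can the consistency of $\max\{\mathfrak u,\mathfrak d\}<\smm$, or of $\smm<\mathfrak a$, be proved from that of $\ZFC$ alone?
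\end{question}

By \cite{PG}, every model of $\smm<\mathfrak a$ has $\aleph_2\leq\mathfrak d\leq\smm$. So the value of $\mathfrak d$ in the corollary of the introduction is the least possible. We do not know whether the value of $\smm$ is. The proof of Proposition \ref{mad} depends on splitting a family of size $\theta$ into countably many smaller pieces.

\begin{question}
Is $\smm<\mathfrak a$ consistent with $\smm$ regular? In particular, can $\smm=\aleph_2<\mathfrak a$ hold?
\end{question}

\end{document}
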